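\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\MacP}{MacP}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mm}{\mathcal M}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem*{thD}{Theorem D}
\newtheorem*{FBT}{Fiber Bundle Theorem}
\newtheorem*{CT}{Comparison Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{A Short Proof of the Anderson--Davis Theorem\\
on Combinatorial Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Following his work with Gelfand on Pontrjagin classes \cite{GM}, MacPherson
\cite{Mac} proposed oriented matroids as finite substitutes for the fibers of a
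vector bundle. The part of the Grassmannian is then played by the
\emph{MacPhersonian} $\MacP(k,n)$, the poset of rank $k$ oriented matroids on
$n$ elements, and there is a comparison map
\[\tilde\mu:G(k,\R^n)\to\|\MacP(k,n)\|,\qquad n\le\infty .\]
These spaces are homotopy equivalent in low rank \cite{Ba,Dob}. For arbitrary
rank the basic result is that of Anderson and Davis \cite{AD}: the map
$\tilde\mu$ is onto in mod 2 cohomology. This paper gives a short proof.

We prove a Fiber Bundle Theorem, which constructs a locally trivial bundle of
thickened $(k-1)$-spheres over the MacPhersonian, and a Comparison Theorem,
which identifies its pullback under $\tilde\mu$ with the tautological sphere
bundle. The four theorems of Anderson and Davis follow.

\begin{thA}
The ring homomorphism
\[\tilde\mu^*:H^*(\|\MacP(k,\infty)\|;\Z_2)\to H^*(G(k,\R^\infty);\Z_2)\]
is onto and is split by a ring homomorphism.
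\end{thA}

The next three concern the combinatorial Grassmannian $\Gamma(k,M^n)$ of a
realized rank $n$ oriented matroid $M^n$, and its oriented version
$\tilde\Gamma(k,M^n)$. The poset $\MacP(k,n)$ is a special case.

\begin{thB}
The ring homomorphism
\[\tilde\mu^*:H^*(\|\Gamma(k,M^n)\|;\Z_2)\to H^*(G(k,\R^n);\Z_2)\]
is onto and is split by a ring homomorphism.
\end{thB}

\begin{thC}
The Euler class in $H^k(\tilde G(k,\R^n);\Z)$ is the pullback of a class in
$H^k(\|\tilde\Gamma(k,M^n)\|;\Z)$.
\end{thC}

\begin{thD}
Write $\pi_i$ for $\pi_i(\|\Gamma(k,M^n)\|,p)$, where $p$ is in the image of
$\tilde\mu$.
\begin{enumerate}
\item If $k$ is even and $n\ge2k$, then $\pi_k$ contains $\Z$.
\item If $i\le\min(k,n-k)$ and $i\equiv1,2\pmod 8$, then $\Z_2$ is a
subquotient of $\pi_i$.
\item If $0<4j\le\min(k,n-k)$, then $\Z_{a_j}$ is a subquotient of $\pi_{4j}$.
Here $a_j$ is the denominator of $B_j/4j$, and $B_1=1/6,\ B_2=1/30,\dots$ are
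the Bernoulli numbers.
\end{enumerate}
\end{thD}

The proof in \cite{AD} assembles the covector spheres of oriented matroids into
a quasifibration. It uses the Topological Representation Theorem \cite{FL},
Quillen's Theorems A and B by way of a criterion of Babson, semi-algebraic
triangulations, and Steenrod squares. The closest later work is by Strausz
\cite[Theorem W]{Str}, who proves an analog of Theorem B for acyclic oriented
matroids, and more generally for spherical separoids, on a finite set. He
replaces quasifibrations with a Leray--Hirsch theorem over finite topological
spaces, but still obtains the spheres from the Topological Representation
Theorem. Our sets $R(M)$ are, up to duality and scaling, his Radon complexes.
The use of Leray--Hirsch in this problem, and the argument that makes the
splitting in Theorem B multiplicative, are also found in his paper.

The new step is Proposition~\ref{trivial}. The elimination axiom says that
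forgetting one coordinate of $R(M)$ is a projection whose fibers are intervals,
and a one-line formula trivializes such a projection, even in families. This
shows at once that the fibers are homotopy spheres and that they form a fiber
bundle. The textbook Leray--Hirsch theorem then gives Theorems A and B, and none
of the tools listed above from \cite{AD} is needed.

The proof of Theorems A and B ends in Section~\ref{sw}. Appendix~\ref{sub}
constructs $\tilde\mu$. Appendix~\ref{cov}, on which nothing else depends,
recovers the Spherical Quasifibration and Comparison Theorems of \cite{AD} in
their original form. We do not reprove the existence of tame classifying maps,
for which we have no use. The plan is as follows.
\begin{tabbing}
1 Preliminaries\\
\qquad\=1.1 Oriented matroids\\
\>1.2 Combinatorial Grassmannians\\
2 A fiber bundle over the MacPhersonian\\
\>2.1 Thickened spheres\\
\>2.2 The Fiber Bundle Theorem\\
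3 The tautological bundle: the Comparison Theorem\\
4 Characteristic classes\\
\>4.1 Stiefel--Whitney classes\\
\>4.2 The Euler class\\
5 Homotopy groups\\
6 Two questions\\
Appendix A Subordinate maps\\
Appendix B The covector bundle
\end{tabbing}

\section{Preliminaries}

\subsection{Oriented matroids}

Our reference is \cite{BLSWZ}. Sign vectors are ordered coordinatewise, with
$0<+$ and $0<-$. The composition $X\circ Y$ equals $X$ where $X$ is nonzero and
$Y$ elsewhere. An \textbf{oriented matroid} on a finite set is a family of sign
vectors, its \textbf{covectors}, which contains $0$, is closed under negation
and composition, and satisfies the following axiom.
\begin{quote}
\emph{Elimination.} If $X,Y$ are covectors with $X(e)=+$ and $Y(e)=-$, there is
a covector $Z$ with $Z(e)=0$ that agrees with $X\circ Y$ wherever $X$ and $Y$
are not opposite.
\end{quote}
The zero sets of the covectors are the flats of a matroid, which supplies the
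notions of rank, basis and loop. For a basis $B$,
\begin{equation}\label{basis}
\begin{gathered}
\text{every sign vector on $B$ extends to a covector,}\\
\text{and no nonzero covector vanishes on $B$.}
\end{gathered}
\end{equation}
Deleting an element means forgetting that coordinate. The contraction $M/e$
keeps only the covectors that vanish at $e$. If $e$ is not a loop, the bases of
$M/e$ are the sets $B\setminus e$ with $B$ a basis of $M$ containing $e$.

We write $N\le M$ (a \textbf{weak map}) if each covector of $N$ lies below a
covector of $M$. The next lemma is standard \cite[\S7.7]{BLSWZ}. For
completeness we give a proof, adapted from \cite{AD}.

\begin{lemma}\label{weak}
Let $N\le M$ both have rank $k$. Then every basis of $N$ is a basis of $M$, and
every nonzero covector $X$ of $M$ lies above a nonzero covector of $N$.
\end{lemma}

\begin{proof}
If $e$ is not a loop of $N$, then it is not a loop of $M$, and $N/e\le M/e$.
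Indeed, let $Y,Z$ be covectors of $N$ with $Y(e)=0\ne Z(e)$. Take covectors of
$M$ above $Y\circ Z$ and $Y\circ(-Z)$ and eliminate $e$; the result lies above
$Y$. The first claim follows by induction on $k$.

By the first claim, deleting the loops of $N$ from both oriented matroids
preserves their ranks and keeps $X$ nonzero. So we may assume that $N$ has no
loops, and then that $X$ is a minimal nonzero covector. If $k=1$, the only
nonzero covectors of $M$ are $\pm X$ and the claim is clear. If $k>1$, then $X$
vanishes on a flat of rank $k-1$, hence at some $e$, and induction applies to
$N/e\le M/e$.
\end{proof}

\subsection{Combinatorial Grassmannians}\label{grass}

Fix $k\ge1$. For a poset $P$, let $\|P\|$ be the realization of its complex of
chains. The set $\MacP(k,m)$ of rank $k$ oriented matroids on $\{1,\dots,m\}$ is
ordered by weak maps, and $\MacP(k,\infty)$ is the union of these posets under
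the addition of loops. Infinite unions of spaces carry the direct limit
topology. The sign vectors of the points of a $k$-plane $V\subseteq\R^m$ form an
oriented matroid $\mu(V)\in\MacP(k,m)$.

A realization of a rank $n$ oriented matroid $M^n$ by $m$ linear forms embeds
$\R^n$ in $\R^m$, and the covectors of $M^n$ are the sign vectors of this
subspace. The poset $\Gamma(k,M^n)\subseteq\MacP(k,m)$ consists of the oriented
matroids all of whose covectors are covectors of $M^n$. We treat together the
two maps $\mu:G\to P$ given by
\[G(k,\R^n)\to\Gamma(k,M^n)\qquad\text{and}\qquad
G(k,\R^\infty)\to\MacP(k,\infty),\]
putting $m=\infty$ in the second case.

\begin{defn}
A continuous map $\tilde\mu:G\to\|P\|$ is \textbf{subordinate} to $\mu$ if
$\tilde\mu(V)\in\|P_{\le\mu(V)}\|$ for every $V$.
\end{defn}

From now on $\tilde\mu$ is any subordinate map. Such maps exist, are unique up
to homotopy, and include the maps of \cite{AD}; see Appendix~\ref{sub}.

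\section{A fiber bundle over the MacPhersonian}

\subsection{Thickened spheres}

Let $m\le\infty$. For $M\in\MacP(k,m)$ put
\[R(M)=\{y\in\R^m:\ \sign y\ge X\text{ for some nonzero covector $X$ of }M\}.\]
This is an open set, symmetric about the origin and not containing it. By
Lemma~\ref{weak},
\begin{equation}\label{mono}
N\le M\quad\Longrightarrow\quad R(M)\subseteq R(N).
\end{equation}

For $x\in\|\MacP(k,m)\|$, the vertices at which the barycentric coordinate of
$x$ is largest form a chain. Let $\lambda(x)$ be the top of this chain.

\begin{defn}
The \textbf{thickened sphere bundle} is
\[\Omega=\{(x,y)\in\|\MacP(k,m)\|\times\R^m:\ y\in R(\lambda(x))\},\]
with projection $(x,y)\mapsto x$ and involution $-(x,y)=(x,-y)$.
\end{defn}

A map that commutes with the involutions is called \textbf{odd}. If $x'$ is near
$x$ in a closed simplex $\sigma$, then the largest coordinates of $x'$ occur
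only at vertices where $x$ has largest coordinate, so
$\lambda(x')\le\lambda(x)$. By \eqref{mono}, the restriction $\Omega|_\sigma$ is
therefore open in $\sigma\times\R^m$.

\begin{example}
Let $N$ and $M$ have nonzero covectors $\pm(+,0)$ and $\pm(+,+)$. Over the edge
$N<M$, the fiber of $\Omega$ is a pair of open half-planes before the midpoint,
and a pair of open quadrants from the midpoint on. Because the sets are open,
this jump does not prevent local triviality.
\end{example}

\subsection{The Fiber Bundle Theorem}

\begin{lemma}\label{interval}
Let $T$ be a metric space with a continuous involution $z\mapsto-z$, covered by
open sets $T^+$ and $T^-=-T^+$. Put
\[T'=\{(z,s)\in T\times\R:\ z\in T^+\text{ if }s\ge0,
\text{ and }z\in T^-\text{ if }s\le0\}.\]
There is a homeomorphism $T\times\R\to T'$ over $T$ that commutes with
$(z,s)\mapsto(-z,-s)$.
\end{lemma}

\begin{proof}
Choose a continuous $a:T\to[0,1]$ that is positive exactly on $T^+$, and set
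\[h(z,u)=a(z)\,2^{u}-a(-z)\,2^{-u}.\]
Then $h(-z,-u)=-h(z,u)$. For fixed $z$ the function $h(z,\cdot)$ is strictly
increasing. Its image is $\R$, $(0,\infty)$ or $(-\infty,0)$ according as $z$
lies in both sets, only in $T^+$, or only in $T^-$. Hence
$(z,u)\mapsto(z,h(z,u))$ is a continuous bijection onto $T'$. Its inverse is
continuous, since the conditions $u>c$ and $u<c$ correspond to the open
conditions $s>h(z,c)$ and $s<h(z,c)$.
\end{proof}

\begin{prop}\label{trivial}
Let $\sigma$ be a closed simplex of $\|\MacP(k,m)\|$ and $B$ a basis of its
least vertex. There is an odd homeomorphism
\[\Omega|_\sigma\cong\sigma\times(\R^B\setminus0)\times\R^{m-k}\]
whose first two components are $x$ and $y|_B$.
\end{prop}

\begin{proof}
We may assume $m$ is finite, since $\sigma$ lies in a finite MacPhersonian and
the remaining coordinates of $y$ are unconstrained. By Lemma~\ref{weak}, $B$ is
a basis of every vertex of $\sigma$.

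For $B\subseteq S\subseteq\{1,\dots,m\}$, let $\Omega_S$ be the image of
$\Omega|_\sigma$ in $\sigma\times\R^S$. It is open. A point $(x,y)$ belongs to
$\Omega_S$ exactly when it has a \emph{witness}: a nonzero covector $X$ of
$\lambda(x)$ with $X|_S\le\sign y$. By \eqref{basis},
$\Omega_B=\sigma\times(\R^B\setminus0)$. So it suffices to find, for $e\notin S$,
an odd homeomorphism $\Omega_S\times\R\to\Omega_{S\cup e}$ over $\Omega_S$.

Put $T=\Omega_S$ and $T^\pm=\{z\in T:(z,\pm1)\in\Omega_{S\cup e}\}$. Thus $T^\pm$
consists of the points having a witness with $X(e)\in\{0,\pm\}$. These two open
sets cover $T$ and are exchanged by the involution. By Lemma~\ref{interval} we
need only check that $\Omega_{S\cup e}=T'$. The two sets plainly agree where
$s\ne0$. At $s=0$ we must show that $z=(x,y)$ has a witness vanishing at $e$ if
and only if $z\in T^+\cap T^-$.

The only case needing an argument is when $z$ has witnesses $X,Y$ with $X(e)=+$
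and $Y(e)=-$. On $S$ both lie below $\sign y$, so they are nowhere opposite
there. Elimination gives a covector $Z$ with
\[Z(e)=0,\qquad Z|_S=(X\circ Y)|_S\le\sign y .\]
It is nonzero because $X|_B\ne0$, so it is the required witness.
\end{proof}

Taking $\sigma$ to be a vertex, we see that for every basis $B$ of $M$
\begin{equation}\label{proj}
\text{the projection }R(M)\to\R^B\setminus0\text{ is a homotopy equivalence.}
\end{equation}

\begin{FBT}
The projection $\Omega\to\|\MacP(k,m)\|$ is a fiber bundle with fiber
$(\R^k\setminus0)\times\R^{m-k}$, and it has odd local trivializations.
\end{FBT}

\begin{proof}
For a closed simplex $\sigma$, let $U$ be the set of points whose largest
coordinates all occur at vertices of $\sigma$. This is an open neighborhood of
$\sigma$. Define $r:U\to\sigma$ by discarding the other coordinates and
rescaling. Then $\lambda\circ r=\lambda$, so $\Omega|_U$ is the pullback under
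$r$ of the trivial bundle $\Omega|_\sigma$.
\end{proof}

\section{The tautological bundle: the Comparison Theorem}

Return to $\mu:G\to P$, and write $\Omega$ also for its restriction to $\|P\|$.
Let $\gamma$ be the tautological bundle over $G$, and let
$\gamma_0=\{(V,v):v\in V\setminus0\}$.

\begin{CT}
The formula $(V,v)\mapsto(\tilde\mu(V),v)$ defines an odd map
$\gamma_0\to\Omega$ which covers $\tilde\mu$ and is a homotopy equivalence on
each fiber.
\end{CT}

\begin{proof}
Let $N=\lambda(\tilde\mu(V))$. Then $N\le\mu(V)$ because $\tilde\mu$ is
subordinate, so
\[V\setminus0\subseteq R(\mu(V))\subseteq R(N)\]
and the map is defined. Let $B$ be a basis of $N$. The composite
$V\setminus0\to R(N)\to\R^B\setminus0$ is the restriction of an injective linear
map between $k$-dimensional spaces, so it is a homeomorphism. Now apply
\eqref{proj}.
\end{proof}

\begin{remark}\label{BG}
By Dold's theorem \cite[Theorem 6.3]{Dold}, $\gamma_0$ is thus fiber homotopy
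equivalent to $\tilde\mu^*\Omega$. So the forgetful map from $BO(k)$ to the
classifying space $BG(k)$ of spherical fibrations \cite{Sta} factors up to
homotopy as
\[BO(k)\xrightarrow{\ \tilde\mu\ }\|\MacP(k,\infty)\|
\xrightarrow{\ \Omega\ }BG(k).\]
The middle space classifies matroid bundles. Over any regular cell complex we
get natural maps from vector bundles to matroid bundles to spherical fibrations,
whose composite removes the zero section.
\end{remark}

\section{Characteristic classes}

\subsection{Stiefel--Whitney classes}\label{sw}

Coefficients here are $\Z_2$. The Leray--Hirsch theorem
\cite[Theorem 4D.1]{Hat} says that if finitely many classes on the total space
of a fiber bundle restrict to a basis of the cohomology of each fiber, then they
are a basis of the cohomology of the total space over that of the base.

\begin{proof}[Proof of Theorems A and B]
By the Fiber Bundle Theorem, $\Omega/{\pm}\to\|P\|$ is a fiber bundle whose
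fiber deformation retracts to $\R P^{k-1}$. Let $t\in H^1(\Omega/{\pm})$ be the
class of the double cover $\Omega\to\Omega/{\pm}$. By Leray--Hirsch,
$1,t,\dots,t^{k-1}$ is a basis of $H^*(\Omega/{\pm})$ over $H^*(\|P\|)$. Hence
there are unique classes $w_i(\Omega)\in H^i(\|P\|)$ with
\begin{equation}\label{rel}
t^k+w_1(\Omega)\,t^{k-1}+\dots+w_k(\Omega)=0 .
\end{equation}
Pull this equation back along the odd map $\gamma_0\to\Omega$. The space
$\gamma_0/{\pm}$ deformation retracts to the projective bundle of $\gamma$,
where the same relation characterizes the Stiefel--Whitney classes (this is
Grothendieck's definition; see \cite[Chapter 17]{Hus}). Therefore
\[\tilde\mu^*w_i(\Omega)=w_i(\gamma).\]
Since $H^*(G(k,\R^\infty))$ is the polynomial ring on
$w_1(\gamma),\dots,w_k(\gamma)$ \cite[\S7]{MS}, the assignment
$w_i(\gamma)\mapsto w_i(\Omega)$ splits $\tilde\mu^*$. This proves Theorem A.

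By Borel \cite{Bor}, $H^*(G(k,\R^n))$ is generated by the classes
$w_i=w_i(\gamma)$, subject only to the vanishing of the remainder of $t^n$ on
division by $t^k+w_1t^{k-1}+\dots+w_k$. For Theorem B we must check these
relations for the $w_i(\Omega)$. Let $C$ be a basis of $M^n$. Over
$\|\Gamma(k,M^n)\|$, every covector of $\lambda(x)$ is a covector of $M^n$, so by
\eqref{basis} the formula $(x,y)\mapsto y|_C$ gives an odd map
$\Omega\to\R^C\setminus0$. Thus $t$ is pulled back from $\R P^{n-1}$, and
$t^n=0$. By \eqref{rel} and the independence of $1,t,\dots,t^{k-1}$, the
remainder vanishes.
\end{proof}

\subsection{The Euler class}

A rank $k$ oriented matroid has two \textbf{chirotopes} $\pm\chi$
\cite[\S3.5]{BLSWZ}. These are alternating sign functions on $k$-tuples, nonzero
exactly on the ordered bases. If $I$ is an independent $(k-1)$-tuple, the
nonzero covectors vanishing on $I$ are $\pm\chi(I,\cdot)$. The poset
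$\tilde\Gamma(k,M^n)$ consists of the chirotopes of the members of
$\Gamma(k,M^n)$, ordered coordinatewise, and forgetting the chirotope preserves
order \cite[\S7.7]{BLSWZ}. An oriented plane $V$ has a chirotope $\chi_V$, where
$\chi_V(B)$ is the sign of the determinant of $V\to\R^B$. The map
$\tilde\mu:\tilde G(k,\R^n)\to\|\tilde\Gamma(k,M^n)\|$ is subordinate to
$V\mapsto\chi_V$.

\begin{proof}[Proof of Theorem C]
Given a chirotope $\chi$ of $M$ and an ordered basis $B$, orient the homotopy
sphere $R(M)$ so that the projection \eqref{proj} has degree $\chi(B)$. We claim
that this does not depend on $B$ (compare \cite[Theorem P]{Str}). Reordering $B$
changes nothing, so by basis exchange it is enough to compare $(I,e)$ with
$(I,f)$. Put $\epsilon=\chi(I,e)\chi(I,f)$. If $y\in R(M)$ vanishes on $I$, then
$\sign y\ge\pm\chi(I,\cdot)$, so $y_e$ and $\epsilon y_f$ have the same nonzero
sign. Hence
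\[y\mapsto\bigl(y|_I,\ (1-s)y_e+s\epsilon y_f\bigr),\qquad0\le s\le1,\]
is a homotopy of maps $R(M)\to\R^k\setminus0$, and the claim follows.

Now pull $\Omega$ back to $\|\tilde\Gamma(k,M^n)\|$. The chirotopes in a chain
agree on a basis of the least one, so by Proposition~\ref{trivial} these
orientations vary continuously over each simplex. The pullback is therefore an
oriented spherical fibration, and it has an Euler class. The proof of the
Comparison Theorem applies unchanged over $\tilde G(k,\R^n)$. The inclusion
$V\setminus0\to R(N)$ preserves orientation, because the chirotope of $N$ lies
below $\chi_V$ and so agrees with it on $B$. The theorem follows from naturality
of the Euler class.
\end{proof}

\section{Homotopy groups}

Theorem D follows from the Comparison Theorem much as in \cite{AD}.

\begin{proof}[Proof of Theorem D]
For (1), consider the connecting homomorphism
$\pi_k\to\pi_{k-1}(S^{k-1})=\Z$ of the bundle $\Omega$. Apply it to the image
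under $\tilde\mu$ of the Gauss map
$S^k\to G(k,\R^{k+1})\subseteq G(k,\R^n)$. By the Comparison Theorem the result
is, up to sign, the Euler number $2$ of $S^k$. So this element has infinite
order.

For (2) and (3), let $BG$ be the stable classifying space for spherical
fibrations. As in Remark~\ref{BG}, the composite
\[\pi_iG(k,\R^n)\to\pi_iBO\xrightarrow{\ J\ }\pi_iBG\]
factors through $\pi_i$. The first arrow is onto when $i\le\min(k,n-k)$, so the
image of $J$ is a subquotient of $\pi_i$. By Adams \cite{Ad}, this image is
$\Z_2$ for $i\equiv1,2\pmod8$, and is cyclic of order divisible by $a_j$ for
$i=4j$.
\end{proof}

\section{Two questions}

\begin{enumerate}
\item Is $\Omega$ fiber homotopy equivalent to the sphere bundle of a vector
bundle over $\|\MacP(k,\infty)\|$?
\item The relations among the $w_i(\Omega)$ were proved without using a
realization. So every rank $n$ oriented matroid $M$ gives a ring homomorphism
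$H^*(G(k,\R^n);\Z_2)\to H^*(\|\Gamma(k,M)\|;\Z_2)$. For which non-realizable $M$
is it injective?
\end{enumerate}

\appendix

\section{Subordinate maps}\label{sub}

Let $\mu:G\to P$ be as in Section~\ref{grass}, or let it be the oriented version
$V\mapsto\chi_V$. The set $G_M=\{V:\mu(V)\le M\}$ lies in a finite-dimensional
Grassmannian. It is closed, because nonzero coordinates and determinants keep
their signs under small perturbations, so that $\mu(V')\ge\mu(V)$ for $V'$ near
$V$. The following is a form of the usual carrier lemma.

\begin{lemma}
Subordinate maps exist, and any two are homotopic.
\end{lemma}

\begin{proof}
List $P$ as $M_1,M_2,\dots$ so that $M_i<M_j$ implies $i<j$. Suppose $\tilde\mu$
is defined and subordinate on the closed set $\bigcup_{i<j}G_{M_i}$. It sends
the part of this set in $G_{M_j}$ into $\|P_{\le M_j}\|$. This finite cone is a
retract of a simplex, so Tietze's theorem extends the map over $G_{M_j}$ with
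values in the cone. The new points have $\mu(V)=M_j$, so the extension is
subordinate. The resulting map is continuous on each finite-dimensional
Grassmannian, hence on $G$. For uniqueness, run the same induction on
$G\times[0,1]$, starting with the two given maps at the ends.
\end{proof}

For finite $n$, Anderson and Davis triangulate $G$ so that $\mu$ is constant on
open simplices, send each barycenter $b$ to $\mu(b)$, and extend linearly. If
$V$ lies in an open simplex, the barycenters of all its faces lie in the closed
set $G_{\mu(V)}$, so their map is subordinate. For $n=\infty$ their construction
\cite[Appendix A]{AD} places $\tilde\mu(V)$ in a simplex with top vertex
$\mu(V)$, so that map is subordinate too.

\section{The covector bundle}\label{cov}

A \textbf{matroid bundle} is a poset map $\Mm:Q\to\MacP(k,\infty)$. Let $L(M)$ be
the poset of nonzero covectors of $M$. The sphere bundle of \cite{AD} is the
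realization of the projection to $Q$ from
\[E_0=\{(q,X):X\in L(\Mm(q))\},\]
which has the product order. Regard sign vectors as points of $\R^\infty$ and
define
\[g:\|E_0\|\to\|\Mm\|^*\Omega,\qquad
\textstyle\sum c_i(q_i,X_i)\mapsto\bigl(\sum c_iq_i,\ \sum c_iX_i\bigr),\]
where all $c_i>0$. This makes sense because the sign of $\sum c_iX_i$ lies above
every $X_i$.

\begin{prop}
The map $g$ is a weak equivalence on each fiber and on total spaces. Hence
$\|E_0\|\to\|Q\|$ is a spherical quasifibration equivalent to $\|\Mm\|^*\Omega$.
\end{prop}

\begin{proof}
We use McCord's theorem \cite[Theorem 6]{McC}: a map is a weak equivalence if it
is one over each member of an open cover closed under nonempty intersections.
The open stars of the simplices of a complex form such a cover. Under a
simplicial map, the preimage of an open star deformation retracts to the fiber
over the barycenter. In particular, a piecewise linear map of compact polyhedra
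with contractible fibers is a weak equivalence.

First consider the linear map $j:\|L(M)\|\to R(M)$. The convex sets
$O_X=\{y:\sign y\ge X\}$, for $X\in L(M)$, cover $R(M)$, and $O_X\cap O_Y$ is
empty or equals $O_{X\circ Y}$. The set $j^{-1}O_X$ deformation retracts to the
cone $\|L(M)_{\ge X}\|$. So $j$ is a weak equivalence.

Next let $x=\sum x_iq_i$ with $q_0<\dots<q_d$ and all $x_i>0$, and put
$L_i=L(\Mm(q_i))$. The fiber of $\|E_0\|$ over $x$ is the polyhedron
\[F=\{(p_0,\dots,p_d):\ p_i\in\|L_i\|,\ \max p_{i-1}\le\min p_i\},\]
where $\max$ and $\min$ refer to the supporting chain. Forgetting $p_0$ is a map
with fibers $\|\{X\in L_0:X\le\min p_1\}\|$. This poset is nonempty by
Lemma~\ref{weak}, and the composition of its elements is a greatest element, so
the fibers are contractible. Repeating, we find that $F\to\|L_d\|$ is a weak
equivalence.

On $F$ the map $g$ is $\sum x_i\,j(p_i)$. For a basis $B$ of $\Mm(q_0)$, the
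vectors $j(p_i)|_B$ are nonzero and nowhere of opposite sign. So
$\sum x_i\,j(p_i)|_B$ is linearly homotopic in $\R^B\setminus0$ to $j(p_d)|_B$,
which is a weak equivalence. By \eqref{proj}, $g$ is a weak equivalence on $F$.

It follows that $g$ is a weak equivalence over each open star of $\|Q\|$, and
hence globally. Since $\|\Mm\|^*\Omega$ is a fiber bundle, the five lemma shows
that $\|E_0\|\to\|Q\|$ is a quasifibration.
\end{proof}

If the zero covector is allowed, the same argument shows that the fibers are
contractible and that the projection is a weak equivalence. So the disk bundle
of \cite{AD} is a quasifibration as well. Together with Remark~\ref{BG}, this
gives the Spherical Quasifibration and Comparison Theorems as stated there.

\end{document}
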